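\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\Qk}{\mathcal{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Spin}{Spin}
\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\title{Artin groups and non-semisimple Iwahori--Hecke algebras\\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Summary of the results}

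We find the image of the derived subgroup of an Artin group in its Iwahori--Hecke algebra in positive characteristic, without assuming that the algebra is semisimple.

Let $p$ be any prime and $k=\overline{\F}_p$. Let $(W,S)$ be a Coxeter system of type
\[A_n\ (n\ge3),\quad D_n\ (n\ge 4),\quad E_6,\ E_7,\ E_8,\ F_4,\ H_3,\ H_4\quad\text{or}\quad \tilde A_n\ (n\ge2).\]
Let $A=\langle T_s\rangle_{s\in S}$ be its Artin group, $\A=[A,A]$, and $\Hk$ the quotient of $kA$ by the relations $(T_s-\alpha_s)(T_s+1)=0$, with $\alpha_s\in k^\times$. Modules are finite dimensional. Put $\F_{q_s}=\F_p(\alpha_s+\alpha_s^{-1})$. Outside type $F_4$ all generators are conjugate, and we write $\alpha$ and $q$.

Type $B_n$, $n\ge3$, is treated through $\tilde A_{n-1}$. Its Artin group is $A_{\tilde A_{n-1}}\rtimes\Z$ \cite{KP}, and the two Artin groups have the same derived subgroup. The results therefore apply, by restriction, to type $B_n$ and to Ariki--Koike algebras, with no condition on the additional parameters. Our only assumption, in force throughout, is the following.
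\begin{quote}
(H) Each $-\alpha_s$ has order at least $7$. If the diagram has a subdiagram of type $A_4$, the orders $5$ and $6$ are also allowed.
\end{quote}

Let $V$ be a simple module of dimension $d\ge2$, and $G(V)$ the image of $\A$ in $GL(V)$. Call $V$ \emph{classical} if $G(V)$ is conjugate to $SL_d(K)$, $SU_d(K)$ ($d\ge3$), $Sp_d(K)$ ($d\ge4$) or $\Omega^\pm_d(K)$ ($d\ge8$ even) for a finite field $K$. The group is then determined by the field of traces and the invariant forms. Call $V$ a \emph{reflection module} if every $T_s$ has an eigenspace of dimension one. This forces $d\le|S|$.

\begin{main}\label{T1}
Every simple $\Hk$-module $V$ of dimension at least $2$ satisfies one of the following.
\begin{enumerate}
\item $V$ is classical, and $K\supset\F_{q_s}$ whenever $T_s$ is not scalar on $V$.
\item $V\simeq\Lambda^jU$ as an $\A$-module, where $U$ is a classical reflection module and $2\le j\le\dim U-2$.
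\item $W=F_4$ and $V$ is a tensor product of two $2$-dimensional modules, one for each subdiagram of type $A_2$.
\end{enumerate}
\end{main}

Two classical modules are \emph{equivalent} if, as $\A$-modules, one is a Galois twist of the other or of its dual.

\begin{main}\label{T2}
If $V_1,\dots,V_r$ are pairwise inequivalent classical modules, then
\[\Phi:\A\to G(V_1)\times\dots\times G(V_r)\]
is surjective, with one exception. If $W=H_4$ and the list contains the specializations of both $8$-dimensional representations $8_r$ and $8_{rr}$, their two factors $\Omega_8^+(q)$ must be replaced by one factor $\Spin_8^+(q)$.
\end{main}

For finite $W$, a full set of representatives thus gives the image of $\A$ in $\Hk/\rad\Hk$. The next two theorems include the radical.

Let $\Qk$ be a finite dimensional quotient of $\Hk$, for instance $\Hk$ itself if $W$ is finite, and let $G$ be the image of $\A$ in $\Qk^\times$. Let $\m_s\subset\Qk$ be the $\F_{q_s}$-span of $1$ and of the $A$-conjugates of $(\alpha_s^{-1}-1)T_s$. It is a Lie algebra. Let $R_s$ be the finite ring it generates, and $N_s$ the normalizer of $\m_s$ in $R_s^\times$. Write $X^\infty$ for the last term of the derived series of a finite group $X$.

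\begin{main}\label{T3}
If $W\ne F_4$, then $G=N_s^\infty$. If $W=F_4$, then $G=N_s^\infty N_t^\infty$, where $s$ and $t$ are not conjugate.
\end{main}

Call a simple module \emph{large} if it has dimension at least $9$ and is not isomorphic, as an $\A$-module, to an exterior power $\Lambda^jU$ ($j\ge1$) of a reflection module.

\begin{main}\label{T4}
Assume that $p$ is odd, that $W\neq F_4$, and that the anti-involution $*:T_s\mapsto-\alpha T_s^{-1}$ descends to $\Qk$. Put $R=R_s$ and $\mathrm U(R)=\{u\in R: u^*u=1\}$. Let $I$ be the smallest ideal of $R$ such that $(R/I)\otimes_{\F_q}k$ has no large simple module. Then
\[\bigl(\mathrm U(R)\cap(1+I)\bigr)^\infty\subset G\subset \mathrm U(R).\]
In particular, $G=\mathrm U(R)^\infty$ if all the simple $\Qk$-modules are large.
\end{main}

We give two explicit cases. In type $A$, let $D^\lambda$ be the simple modules of Dipper and James. Let $\lambda\mapsto\lambda^M$ be the Mullineux involution, defined by twisting with the automorphism $T_s\mapsto-\alpha T_s^{-1}$.

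\begin{maincor}\label{CA}
Let $W=A_n$ with $n\ge4$, and let $-\alpha$ have order at least $5$. Suppose that $D^\lambda$ has dimension $d\ge2$ and is not in case 2 of Theorem \ref{T1}. If $\lambda\ne\lambda^M$, then $G(D^\lambda)$ is $SL_d(q)$ when $\alpha\in\F_q$ and $SU_d(q)$ otherwise. If $\lambda=\lambda^M$, it is $\Omega_d^\pm(q)$ when $\A$ preserves a nonzero quadratic form, and $Sp_d(q)$ otherwise.
\end{maincor}

\begin{maincor}\label{CH}
Let $W=H_4$. Whenever the $48$-dimensional representation $48_{rr}$ stays irreducible, the image of $\A$ in it is $\Omega_{48}^+(q)$.
\end{maincor}

\section{Introduction}

\subsection{General introduction}

In characteristic zero, Freedman, Larsen and Wang \cite{FLW} found the closed images of braid groups in the unitary Jones--Wenzl representations. Marin \cite{Ma} computed the Zariski closures of Artin groups for generic parameters. Over finite fields, type $A$ was studied by Brunat, Magaard and Marin \cite{BM,BMM}, and the other types by Esterle \cite{E1,E2}.

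These finite field results assume semisimplicity. In the infinite families this requires the order of $\alpha$ to grow with the rank, and in several types small primes are excluded. The proofs go by induction along the branching rules and rely on the classification of finite simple groups. The non-semisimple case is raised as an open problem in \cite[\S1]{BMM} and \cite[\S1.3]{E2}.

Our argument is the same for all types and all primes. It needs no branching rule, no computer calculation and no classification of finite simple groups. Corollary \ref{CH} settles Conjecture 8.5.1 of \cite{E2}, with the field read as $\F_p(\alpha+\alpha^{-1})$ in every case.

In the semisimple range, our statements differ from the earlier lists at some points, of which we mention two. The lists of \cite{E2} for exceptional types count exterior powers, such as $15_p$ and $20_s$ for $E_6$, as separate factors. These have to be removed, as in the generic case \cite{Ma}. Also, for $p=2$ and $W=A_n$ with $n\ge4$, the self-dual modules give orthogonal groups (Lemma \ref{forms}), whereas symplectic groups are stated in \cite{BMM,E2}.

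Several ideas come from earlier work. The use of the two eigenvalues of the generators, including Lemma \ref{perm}, follows \cite{FLW}, and the list in Lemma \ref{table} goes back to \cite{Se}. Quadratic elements of minimal rank are the starting point of Thompson's theory of quadratic pairs \cite{Th,Ti}. Theorem \ref{T3} is an analogue of Marin's description by a Lie algebra and of Nori's theorem \cite{No}, with no bound on the dimension in terms of $p$. Section \ref{radical} uses standard arguments on Lie ideals and root-graded Lie algebras \cite{He,BeM}.

\subsection{Outline of the paper}

Section \ref{prelim} collects the results that we quote. Section \ref{rankone} proves an approximation property in $SL_2(\F_q[z])$. In Section \ref{abstract} we use it to produce unipotent elements, and then to identify groups generated by elements with two eigenvalues. Section \ref{simple} applies this to Hecke algebras and proves Theorems \ref{T1} to \ref{T3} and the corollaries. Theorem \ref{T4} is proved in Section \ref{radical}.

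\subsection{Perspectives}

The bound $5$ in (H) cannot be lowered. If $-\alpha$ has order $2$, $3$ or $4$, Theorem \ref{T1} fails in type $A$ in arbitrarily large rank. Indeed $\alpha=1$ gives alternating groups, and the Jones representations at fourth and sixth roots of unity already have finite image over $\mathbb C$ \cite{J}. We do not treat the orders up to $4$, nor the orders $5$ and $6$ for diagrams without $A_4$. We also leave out rank two, where the simple modules are governed by Dickson's theorem.

On the radical of $R/I$, and on the whole radical when $p=2$ or $W=F_4$, we have only the description of Theorem \ref{T3}. It would be useful to compute $\m_s$ explicitly there, and to read the type of the form in Corollary \ref{CA} from $\lambda$.

\subsection{Notations}

The derived subgroup of $X$ is $X'$. The group $SU_d(q)$ is a subgroup of $GL_d(q^2)$. For a vector space $M$ over the finite field under consideration, $M_k$ is its extension to $k$. Brackets in a ring are $[a,b]=ab-ba$. Fundamental weights $\varpi_i$ and coweights $\varpi_i^\vee$ are numbered as in \cite{Bo}.

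\section{Preliminaries}\label{prelim}

\begin{theo}[Dickson, {\cite[II.8.27]{Hu}}]\label{dickson}
A finite irreducible subgroup of $PGL_2(k)$ which has a $p$-subgroup of order at least $4$, or is generated by elements of order at least $6$, is conjugate to $PSL_2(K)$ or $PGL_2(K)$ for a finite field $K$.
\end{theo}

\begin{theo}[Wagner, \cite{Wa}, {\cite[II.2.3]{MM}}]\label{wagner}
A finite primitive subgroup of $GL_3(k)$ generated by pseudo-reflections of order at least $5$ lies, up to conjugation, between $SL_3(K)$ and $GL_3(K)$ or between $SU_3(K)$ and $GU_3(K)$.
\end{theo}

\begin{theo}[{\cite[\S2.2]{GLS}, \cite[6.2]{BT}}]\label{BT}
Let $\G$ be a connected reductive group over $\F_q$, $q\ge4$. Then $\G^+=\G(\F_q)'$ is the image of the $\F_q$-points of the simply connected cover of $\G'$. It is a central product of quasisimple groups, one for each $\F_q$-simple factor. If $\G$ is $\F_q$-simple, $\G^+$ is generated by the $\F_q$-points of the unipotent radicals of any two opposite proper parabolic $\F_q$-subgroups.
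\end{theo}

\begin{lemma}[Goursat]\label{goursat}
Let $G_1,\dots,G_r$ be finite perfect groups, each having a solvable normal subgroup with simple quotient $S_i$. Let $\Lambda\to G_i$ be surjections such that the maps $\Lambda\to S_i$ have distinct kernels. Then $\Lambda\to\prod G_i$ is surjective.
\end{lemma}
\begin{proof}
The image of $\Lambda$ maps onto $\prod S_i$. Let $X_i$ be the preimage of $S_i$ in it. Then $X_i^\infty$ projects trivially to $G_j$ for $j\ne i$. It projects onto $G_i$ because $G_i$ is perfect.
\end{proof}

\begin{lemma}\label{perm}
Let $g$ be an operator which is diagonalizable over $k$, with eigenvalues in $\{c,c\zeta,c\zeta^{-1}\}$, where $c\neq0$ and $\zeta$ has order at least $5$. If $g$ permutes a family of independent nonzero subspaces, it fixes each of them.
\end{lemma}
\begin{proof}
A cycle has length $r$ prime to $p$. It gives a nonempty set of eigenvalues stable under the $r$-th roots of unity, so $r\le3$. The case $r=2$ forces $\zeta^4=1$, and $r=3$ forces $\zeta^3=1$.
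\end{proof}

\begin{lemma}\label{table}
Let $\lambda$ be a dominant weight and $\mu$ a dominant coweight of an irreducible root system, with $\langle\lambda-w_0\lambda,\mu\rangle=1$. Up to a diagram automorphism, $(\lambda,\mu)$ is one of
\[A_l:(\varpi_1,\varpi_j^\vee),\ (\varpi_j,\varpi_1^\vee);\quad B_l:(\varpi_l,\varpi_1^\vee);\quad C_l:(\varpi_1,\varpi_l^\vee);\quad D_l:(\varpi_1,\varpi_l^\vee),\ (\varpi_l,\varpi_1^\vee).\]
In particular $\lambda$ is minuscule.
\end{lemma}
\begin{proof}
All the numbers $\langle\varpi_i-w_0\varpi_i,\varpi_j^\vee\rangle$ are positive integers, so $\lambda$ and $\mu$ are fundamental. The list is then read from the plates of \cite{Bo}.
\end{proof}

\section{A subgroup of $SL_2(\F_q[z])$}\label{rankone}

In this section and the next, $\zeta\in k^\times$ has order at least $5$, $\tau=\zeta+\zeta^{-1}$ and $\F=\F_q=\F_p(\tau)$. The order of $\zeta$ divides $q\pm1$, so $q\ge4$. Put
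\[w=\begin{pmatrix}\tau&-1\\1&0\end{pmatrix},\qquad\theta=1+w,\qquad n_i=\theta^iE_{12}\theta^{-i},\qquad g_i(c)=1+czn_i\quad(c\in\F).\]
The eigenvalues of $\theta$ have ratio $\zeta$. The images of $n_0,n_1,n_2$ are three distinct lines. Hence these matrices span $\mathfrak{sl}_2(\F)$, and for $0\le i<j\le2$ we have
\begin{equation}\label{traces}
\tr\bigl(g_i(b)g_j(c)\bigr)=2+\beta_{ij}bc\,z^2,\qquad \tr\bigl(g_0(c)g_1(c)g_2(c)\bigr)=2+\beta c^2z^2+\gamma c^3z^3,
\end{equation}
with $\beta\in\F$ and $\beta_{ij},\gamma\in\F^\times$. Let $\Lambda$ be the group generated by all the $g_i(c)$. It is normalized by $\theta$.

\begin{prop}\label{approx}
For every nonzero $f\in z\F[z]$, the image of $\Lambda$ in $SL_2(\F[z]/f)$ is the kernel of reduction modulo $z$.
\end{prop}

\begin{proof}
Consider first a local quotient $\mathcal O=K[\pi]/\pi^a$ of $\F[z]$, where $z=z_0+\pi$ and $K=\F(z_0)$. We may take $a\geq 3$. Let $H$ be the image of $\Lambda$ in $SL_2(\mathcal O)$. For $1\le j<a$, let $H_j$ be the additive group of those $Y\in\mathfrak{sl}_2(K)$ such that $H$ contains an element congruent to $1+\pi^jY$ modulo $\pi^{j+1}$. We have $[H_i,H_j]\subset H_{i+j}$. Call $H_j$ \emph{full} if it equals $\mathfrak{sl}_2(K)$.

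\textbf{First step: if $z_0\ne0$, then $H$ maps onto $SL_2(K)$.} By Theorem \ref{dickson}, the reduction of $H$ is conjugate to some $SL_2(K')$. By \eqref{traces}, $K'$ contains $\F z_0^2$ and $z_0^3$, so $K'=K$.

When $z_0\ne0$, each $H_j$ is therefore stable under $SL_2(K)$. As $|K|\ge4$, it is either full or made of scalar matrices.

\textbf{Second step: $H_1$ is full.} For $z_0=0$ this holds because the $n_i$ span $\mathfrak{sl}_2(\F)$. Let $z_0\ne0$, suppose that $H_1$ consists of scalars, and work modulo $\pi^2$. Elements of order prime to $p$ have their trace in $K$.

If $p$ is odd, reduction is injective on $H$. Choose $c\ne0$ with $\beta_{01}cz_0^2\ne-4$. Then $g_0(1)g_1(c)$ has order prime to $p$, but its trace is not in $K$. This is a contradiction.

If $p=2$, then $H$ is a central extension of $SL_2(K)$ by a group $Z\subset1+\pi K$. If $g\in H$ is not scalar and $g^2=\tr(g)g+1$ is scalar, then $g^2=1$. So the Sylow $2$-subgroups are elementary abelian, and $H\simeq SL_2(K)\times Z$ by Gasch\"utz's theorem. Let $\chi$ be the projection onto $Z$. If the reduction $\bar g$ has nonzero trace, it has odd order, so $\tr g=\chi(g)\tr\bar g$. Since $z^2=z_0^2$, the first formula in \eqref{traces} gives $\chi(g_i(b)g_j(c))=1$ for $bc\ne0$. The morphisms $c\mapsto\chi(g_i(c))$, $i=0,1,2$, are thus constant on $\F^\times$, hence trivial. But for a suitable $c\neq0$, the second trace in \eqref{traces} is a unit outside $K$. This is again a contradiction.

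\textbf{Third step: every $H_j$ is full.} For odd $p$ this follows by taking brackets. Let $p=2$, and write matrices in an eigenbasis of $\theta$. Let $Y^\circ$ denote the off-diagonal part of $Y$. By coprime action, the $\theta$-fixed element $1\in H_1$ comes from an element $h\in H$ commuting with $\theta$. Thus $h=\diag(u,u^{-1})$ with $u\equiv1+\pi \bmod \pi^2$.

If $g\equiv1+\pi^jY$, then $hgh^{-1}g^{-1}\equiv1+\pi^{j+2}Y^\circ \bmod\pi^{j+3}$, and $Y-Y^\circ$ is scalar. Brackets of full terms supply all the scalars. By induction, it is enough to show that $H_2$ is full.

If $z_0\ne0$, take $g\in H$ with $\bar g$ neither diagonal nor antidiagonal. Then $hgh^{-1}g^{-1}\equiv1+\pi^2\bar g^\circ\bar g^{-1}$, and $\bar g^\circ\bar g^{-1}$ is not scalar. So $H_2$ is full.

If $z_0=0$, scale the basis so that $n_i=\nu\left(\begin{smallmatrix}1&\zeta^i\\ \zeta^{-i}&1\end{smallmatrix}\right)$ with $\nu\ne0$. Let $P=(X+1)(X^2+\tau X+1)=\sum c_iX^i$. For $c\in\F$ we have
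\[\prod_{i=0}^3g_i(cc_i)\equiv1+c^2z^2Y\pmod{z^3},\qquad Y=\sum_{i<j}c_ic_jn_in_j.\]
The off-diagonal entries of $Y$ are
\[\nu^2\sum_{i<j}c_ic_j(\zeta^{\pm i}+\zeta^{\pm j})=\nu^2P(\zeta^{\pm1/2})^2.\]
They are nonzero because $\zeta^3\ne1$. So $H_2$ contains the $\F$-span of the independent matrices $1$, $Y$, $\theta Y\theta^{-1}$, and is full.

\textbf{Last step.} The local image at $z$ is the required $p$-group, and the other local images are the perfect groups $SL_2(\mathcal O)$. A $p$-group and a perfect group have no common nontrivial quotient. By Lemma \ref{goursat}, it remains to show that distinct primes give maps $\Lambda\to PSL_2(K)$ with distinct kernels.

Suppose that $z_0$ and $z_1$ give the same kernel. Then there is an isomorphism $\Psi$ of the residue fields matching the two representations, up to conjugation and a sign character. The character is trivial, since $\Lambda$ is generated by elements of order $p$. By \eqref{traces}, $\Psi$ is $\F$-linear and sends $z_0^2,z_0^3$ to $z_1^2,z_1^3$. Hence $\Psi(z_0)=z_1$, and the two primes are equal.
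\end{proof}

\section{Groups generated by elements with two eigenvalues}\label{abstract}

This section does not involve Artin groups. Its main result is Theorem \ref{key}.

\subsection{Definitions and first properties}

Let $R$ be a finite $\F$-algebra generated by a set $\Omega$ of solutions of $\omega^2-\tau\omega+1=0$. Let $\Gamma\subset R^\times$ be generated by the elements $1+\omega$, and assume that $\Omega$ is stable under conjugation by $\Gamma$. Let $\m$ be the span of $\Omega\cup\{1\}$, and $N$ its normalizer in $R^\times$. For $\Delta=\Gamma$ or $N$, put
\[\Sigma(\Delta)=\{x\in R:\ x^2=0,\ 1+\F x\subset\Delta\}.\]

In $R_k$ we write $\omega=\zeta e+\zeta^{-1}(1-e)$ with $e$ idempotent. Conjugation by $1+\omega$ has the eigenvalue $\zeta$ on $eR_k(1-e)$, the eigenvalue $\zeta^{-1}$ on $(1-e)R_ke$, and the eigenvalue $1$ on the centralizer of $e$. If $\mathfrak n\subset R$ is a $\Gamma$-stable subspace, $\mathfrak n_k$ splits accordingly. So the torus $k[\omega]^\times$ normalizes $\mathfrak n_k$, and $[\m,\mathfrak n]\subset\mathfrak n$. In particular $\m$ is a Lie algebra.

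For $x\in\Sigma(N)$, the identity $(1+cx)a(1-cx)=a+c[x,a]-c^2xax$ shows that $[x,\m]$ and $x\m x$ lie in $\m$. Hence $1+kx$ normalizes $\m_k$.

\begin{lemma}\label{inner}
If $x\in\Sigma(\Delta)$, then $x\m x\subset\Sigma(\Delta)\cap\m$.
\end{lemma}
\begin{proof}
Since $(xRx)^2=0$, it suffices to show that $1+cx\omega x\in\Delta$ for $\omega\in\Omega$ and $c\in\F$. We have $n_0wn_0=n_0$, and the four matrices $w^in_0w^j$ ($i,j\in\{0,1\}$) are independent. So the alternating words in $w$ and $zn_0$ form a basis of $\F[w]+zM_2(\F[z])$. There is therefore a morphism from this algebra to $R$ with $w\mapsto\omega$ and $zn_0\mapsto x$. It maps $\Lambda$ into $\Delta$ and $z^2n_0$ to $x\omega x$.

As $R$ is finite, the kernel contains $fn_0$, hence $fM_2(\F[z])$, for some nonzero $f\in z\F[z]$. By Proposition \ref{approx}, $\Lambda$ contains an element congruent to $1+cz^2n_0$ modulo $f$.
\end{proof}

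A \emph{$\Delta$-pair} consists of nonzero elements $x,y\in\Sigma(\Delta)\cap\m$ with $xyx=x$ and $yxy=y$. A \emph{pair} is a $\Gamma$-pair. If $a,b\in\Sigma(\Delta)\cap\m$, Lemma \ref{inner} puts all the elements $a(ba)^j$ and $b(ab)^j$ in $\Sigma(\Delta)\cap\m$. If $ab$ is not nilpotent and $(ab)^j$ is idempotent, with $j\geq1$, then
\begin{equation}\label{makepair}
\bigl((ab)^ja,\ b(ab)^{2j-1}\bigr)
\end{equation}
is a $\Delta$-pair. It acts nontrivially on every module on which $ab$ is not nilpotent.

Let $(x,y)$ be a $\Delta$-pair. Its elements generate a copy of $M_2(\F)$. The idempotents $\eps_+=xy$, $\eps_-=yx$ and $\eps_0=1-\eps_+-\eps_-$ are orthogonal, and $\Delta$ contains
\[h(\kappa)=\kappa\eps_++\eps_0+\kappa^{-1}\eps_-\quad(\kappa\in\F^\times),\qquad\sigma=\eps_0+x-y.\]
The cocharacter $h$ defines a grading $R=\bigoplus_{|i|\le2}R_i$, with $R_2=\eps_+R\eps_-$ and $R_1=\eps_+R\eps_0+\eps_0R\eps_-$. The space $\m$ is graded, because $h(k^\times)\subset\langle1+kx,1+ky\rangle$. Put $Q^\pm=1+R_{\pm1}+R_{\pm2}$. Conjugation by $\sigma$ reverses the grading, and
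\begin{equation}\label{weyl}
\sigma a\sigma^{-1}=[a,y]\quad(a\in R_1),\qquad\sigma a\sigma^{-1}=-xax\quad(a\in R_{-2}).
\end{equation}
In particular $\m_{\pm2}\subset\Sigma(\Delta)$, by Lemma \ref{inner}.

A pair is \emph{minimal} if every product $ab$ with $a\in\m_2$ and $b\in\m_{-2}$ is either nilpotent or invertible in $\eps_+R\eps_+$.

\begin{lemma}\label{minimal}
Let $V$ be an $R_k$-module. Suppose that $x_0\omega$ is not nilpotent on $V$, for some $x_0\in\Sigma(\Gamma)$ and $\omega\in\Omega$. Then some minimal pair acts nontrivially on $V$.
\end{lemma}
\begin{proof}
Put $a=x_0\omega x_0$ and $b=(1+\omega)a(1+\omega)^{-1}$. Then $(ab)^ja$ is a nonzero multiple of $(x_0\omega)^{4j+1}x_0$. So \eqref{makepair} gives a pair acting nontrivially on $V$. Choose such a pair $(x,y)$ with $\dim xR$ least.

If it is not minimal, \eqref{makepair} gives a pair $(x',y')\in\m_2\times\m_{-2}$ with $x'R\subsetneq xR$. By our choice, $x'$ vanishes on $V$. The element
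\[x_1=(1-x'y')x(1-y'x')=x-(x'y'x+xy'x')+x'(y'xy')x'\]
lies in $\m_2$, by Lemma \ref{inner} and polarization. It acts on $V$ as $x$ does, and $x_1R\subset(\eps_+-x'y')R$. Applying \eqref{makepair} to $x_1$ and $y$ contradicts the choice of $(x,y)$.
\end{proof}

\subsection{Unipotent subgroups}

Fix a minimal pair $(x,y)$. Call $a\in\m_2$ \emph{regular} if $ay$ is invertible in $\eps_+R\eps_+$, say $(ay)^j=\eps_+$. Then $a$ and $a^-=y(ay)^{j-1}$ form a minimal pair with the same idempotents. The same notion applies to $\m_{-2}$.

For $a\in\m$, the element $xa\eps_+=(xax)y$ is nilpotent or invertible in $\eps_+R\eps_+$. The first case occurs exactly when $xa$ is nilpotent. Put
\[x^\perp=\{a\in\m: xa\text{ is nilpotent}\}.\]
This is a subspace. Indeed, if $a,a'\in x^\perp$ and $b=x(a+a')x$ were regular, then $xaxb^-$ and $xa'xb^-$ would be nilpotent elements with sum $\eps_+$, which is impossible. The space $x^\perp$ does not change when $x$ is replaced by another regular element of $\m_2$.

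Let $\mathcal X$ be the set of $\Gamma$-conjugates of regular elements of $\m_2$. Each $a\in\mathcal X$ has such a subspace $a^\perp$. We make $\mathcal X$ into a graph by joining $a$ and $b$ when $ab$ is not nilpotent.

\begin{lemma}\label{span}
The neighbours of $x$ span the same subspace as $\mathcal X$.
\end{lemma}
\begin{proof}
Modulo $\bigcap_{a\in\mathcal X}a^\perp$, the spans of the connected components are nonzero. They are independent, because $a^\perp$ contains every component other than that of $a$. By Lemma \ref{perm}, each $1+\omega$ fixes each component. Every vertex is conjugate to a neighbour of $y$, so the graph is connected.

For adjacent vertices $b$ and $b'$, consider the $q+1$ vertices
\[b_c=(1+cb')b(1-cb')=b+c[b',b]-c^2b'bb'\quad(c\in\F),\qquad b_\infty=-b'bb'.\]
The vertex $b_\infty$ has the same neighbours as $b'$. If $a$ is adjacent to $b$ or to $b'$, this quadratic polynomial is nonzero modulo $a^\perp$. So $a$ is adjacent to all but at most two of the $q+1$ vertices.

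Since $q+1\ge5$, the ends of any path $a,b,b',a'$ have a common neighbour. Thus every vertex $b$ is adjacent to $x$ or has a common neighbour $b'$ with $x$. In the second case, at least three of the $b_c$ are adjacent to $x$, and their span contains $b$.
\end{proof}

\begin{lemma}\label{gauss}
Let $b$ be a $\Delta$-conjugate of a regular element of $\m_2$, with $xb$ not nilpotent. Then $b=ub_0u^{-1}$, with $u\in\Delta\cap Q^+$ and $b_0\in\m_{-2}$ regular.
\end{lemma}
\begin{proof}
By minimality, applied to $x$ and to $b$, there is $j\ge1$ with $(xb)^jx=x$ and $(bx)^jb=b$. Then $(x,b(xb)^{j-1})$ is a $\Delta$-pair. Its idempotents $\eps_i'$ satisfy
\[\eps_+'R=xR=\eps_+R,\qquad R\eps_-'=Rx=R\eps_-,\qquad b\in\eps'_-R\eps'_+.\]
It follows that $u=\sum_i\eps_i'\eps_i$ lies in $Q^+$ and conjugates $\eps_i$ to $\eps_i'$.

Take $h=h(\kappa)$ with $\kappa^2\ne1$. Both $h$ and $uhu^{-1}$ belong to $\Delta$, so $uhu^{-1}h^{-1}\in\Delta\cap Q^+$. The centralizer of $h$ in $Q^+$ is trivial, so the map $v\mapsto vhv^{-1}h^{-1}$ is injective on $Q^+$. It therefore permutes the finite set $\Delta\cap Q^+$. Hence $u\in\Delta$.

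Now $b_0=u^{-1}bu\in\m_{-2}$. It is regular because $xb_0=u^{-1}xbu$ is not nilpotent.
\end{proof}

\begin{prop}\label{unip}
We have $N\cap Q^\pm\subset\Gamma$.
\end{prop}
\begin{proof}
Let $\mathfrak l^\pm\subset R_{\pm1}$ be the set of components of degree $\pm1$ of the elements of $\Gamma\cap Q^\pm$. It is an additive group normalized by $h(\F^\times)$, hence a subspace.

Let $b=ub_0u^{-1}$ be a neighbour of $x$, written as in Lemma \ref{gauss} with $\Delta=\Gamma$. Its component of degree $-1$ is $[u_1,b_0]$, where $u_1\in\mathfrak l^+$. By \eqref{weyl}, applied to the pair $(b_0^-,b_0)$, this component lies in $\mathfrak l^-$. By Lemma \ref{span}, the same holds for every element of the span $\mathfrak n$ of $\mathcal X$. Since $\m_{-1}=[\m_1,y]\subset\mathfrak n$, we obtain $\m_{-1}\subset\mathfrak l^-$. Conjugating by $\sigma$ gives $\m_1\subset\mathfrak l^+$.

Let $v=1+v_1+v_2\in N\cap Q^+$. The component of degree $-1$ of $vyv^{-1}$ is $\sigma v_1\sigma^{-1}$, so $v_1\in\m_1$. After multiplying $v$ by an element of $\Gamma\cap Q^+$, we may assume that $v_1=0$. Conjugating by the $h(\kappa)$ then gives $v_2\in\Sigma(N)$, since the squares generate $\F$ additively.

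Choose $\omega\in\Omega\setminus x^\perp$, with idempotent $e$. We have $[v_2,e]\in\m_k$, hence $ev_2(1-e)\in\m_k$. Multiplying by $x$ on both sides gives $xev_2ex\in\m_k$. By the choice of $\omega$, the map $a\mapsto xeaex$ is a bijection of $(R_2)_k$. By the same computation, it preserves $(\m_2)_k$. Therefore $v_2\in\m_2\subset\Sigma(\Gamma)$, and $v\in\Gamma$. Conjugation by $\sigma$ gives the result for $Q^-$.
\end{proof}

\subsection{Identification of the group}

Let $\bar R=R/\rad R$. Let $\mathbf N$ be the normalizer in $\bar R_k^\times$ of the image of $\m_k$, and $\G$ its identity component. The group $\G$ is defined over $\F$. It contains the tori $k[\omega]^\times$, hence the image $\bar\Gamma$ of $\Gamma$. So it is irreducible on every simple $R_k$-module, and it is reductive.

\begin{theo}\label{key}
Assume that every simple $R_k$-module $V$ of dimension at least $2$ satisfies:
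\begin{itemize}
\item[(i)] the non-commutation graph on the image of $\Omega$ in $\End(V)$ is connected;
\item[(ii)] $x\omega$ is not nilpotent on $V$, for some $x\in\Sigma(\Gamma)$ and $\omega\in\Omega$.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item Exactly one simple factor $\G_V$ of $\G$ acts nontrivially on such a $V$. The highest weight $\lambda$ of $V$ and the dominant coweight of $\G_V$ defined by any of the cocharacters $\mu_\omega:c\mapsto ce+1-e$ are as in Lemma \ref{table}.
\item $\bar\Gamma'=\G^+$. Thus $\Gamma'$ acts on $V$ as the image of $(\G_V^{\rm sc})^F$, where $F$ is the Frobenius map of a structure over a finite field $K\supset\F$.
\item $N^\infty\subset\Gamma$.
\end{enumerate}
\end{theo}

\begin{proof}
\textbf{1.} The weights of $\mu_\omega$ on $V$ are $0$ and $1$. The difference between the extreme weights is a sum of integers $\langle\lambda-w_0\lambda,\mu\rangle\ge0$, one for each simple factor. A term is positive exactly when the factor acts nontrivially on $V$ and does not centralize $\mu_\omega$. So each $\omega$ centralizes all but one of the factors acting on $V$. Elements attached to different factors commute on $V$, so by (i) the factor does not depend on $\omega$. Any other factor centralizes $R$ on $V$, and hence acts trivially.

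\textbf{2.} We may assume that $R=\bar R$. By Lemma \ref{minimal}, some minimal pair acts nontrivially on $V$. Its cocharacter $h$ defines two opposite proper parabolic $\F$-subgroups of the $\F$-simple factor containing $\G_V$. The $\F$-points of their unipotent radicals lie in $N\cap Q^\pm$, hence in $\Gamma$ by Proposition \ref{unip}. Every simple factor is some $\G_V$. Theorem \ref{BT} thus gives $\G^+\subset\Gamma\subset\G(\F)$, and $\Gamma'=\G^+$. The degree of $K$ over $\F$ is the number of Galois conjugates of $\G_V$.

\textbf{3.} The group $\mathbf N$ normalizes each $\G_V$. Its elements centralizing $\G'$ are central in $\bar R_k^\times$, and so belong to $\G$. Hence $\mathbf N/\G$ embeds in a product of groups of diagram automorphisms, and is solvable. The image of $N^\infty$ in $\bar R$ therefore lies in $\G^+$.

Let $E$ be the normal subgroup of $\Gamma$ generated by the groups $1+\F y$, for all minimal pairs $(x,y)$. By Lemma \ref{minimal} and part 2, its image contains $\G^+$. So $N^\infty\subset EP$, where $P$ is the $p$-group $N\cap(1+\rad R)$.

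Let $g\in P$ and let $(x,y)$ be a minimal pair. Lemma \ref{gauss}, with $\Delta=N$, gives $gyg^{-1}=ub_0u^{-1}$. Here $u\in\Gamma$ by Proposition \ref{unip}, and $b_0\in\Sigma(\Gamma)$. So $\Gamma$ contains the normal closure of $E$ in $EP$. This normal closure has $p$-power index in $EP$, hence contains $N^\infty$.
\end{proof}

\section{Image of the Artin group in the Iwahori--Hecke algebra}\label{simple}

We first check the hypotheses of Theorem \ref{key}. The main remaining task is to decide when the spin representations of Lemma \ref{table} occur.

\subsection{General aspects}

Put $\zeta_s=-\alpha_s$ and $\omega_s=(\alpha_s^{-1}-1)T_s-1$. Then $(\omega_s-\zeta_s)(\omega_s-\zeta_s^{-1})=0$. Fix $\Qk$ and $s$, and let $\Omega$ be the set of $A$-conjugates of $\omega_s$ in $\Qk$. We are in the setting of Section \ref{abstract}, with $R=R_s$, $\m=\m_s$ and $N=N_s$. We write $\Gamma_s$ for $\Gamma$. If $W\neq F_4$, then $\Gamma_s'=G$. In types $F_4$ and $H_4$ we number the nodes along the diagram, with the label $5$ between the nodes $1$ and $2$.

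\begin{lemma}\label{F4}
Let $W=F_4$ and let $V$ be a simple module. Either $\Gamma_1$ is irreducible on $V$, or $V=V_1\otimes V_2$, where $T_1,T_2$ act on $V_1$ and $T_3,T_4$ act on $V_2$. In the second case $\dim V_i\le2$.
\end{lemma}
\begin{proof}
By Clifford's theorem and Lemma \ref{perm}, $V$ is isotypic for $\Gamma_1$. So $V=V_1\otimes V_2$ as a projective representation of $A$, with $\Gamma_1$ irreducible on $V_1$. The operator $T_3$ has at most two eigenvalues, and their ratio is not $-1$. It is therefore scalar on one factor, and its conjugate $T_4$ is scalar on the same factor. If this factor is $V_2$, then $\dim V_2=1$. Otherwise we are in the second case.
\end{proof}

\begin{lemma}\label{hyp}
The group $G$ is normally generated in the image of $A$ by perfect subgroups of the groups $\Gamma_s$. Conditions (i) and (ii) of Theorem \ref{key} hold.
\end{lemma}
\begin{proof}
Suppose first that the orders in (H) are at least $7$. Let $st$ be an edge with label $3$. Its Hecke algebra is $k\times k\times M_2(k)$. By Theorem \ref{dickson}, the group $L=\langle T_s,T_t\rangle'$ is a group $SL_2(K)$ in the last factor. Considering $\tr^2/\det$ of $T_s$ shows that $K\supset\F$. The groups $L$ normally generate $G$, because identifying the two ends of each such edge makes $A$ abelian.

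Suppose now that the order is $5$ or $6$, and let $T_1,\dots,T_4$ correspond to a subdiagram $A_4$. The Burau representation of $\langle T_1,T_2,T_3\rangle$ is irreducible, because $1+\alpha+\alpha^2+\alpha^3\neq0$. A dimension count shows that the Hecke algebra of type $A_3$ is $\Hk(A_2)\times M_3(k)\times M_3(k)$. Here $T_1=T_3$ in the first factor, and the other two factors are the Burau representation and its twisted dual.

The Burau representation is primitive by Lemma \ref{perm}, and the $-T_i$ act on it as pseudo-reflections of determinant $\zeta$. By Theorem \ref{wagner}, the normal closure $L$ of $T_1T_3^{-1}$ in $\langle T_1,T_2,T_3\rangle$ is $SL_3(K)$ or $SU_3(K)$, with $K\supset\F$. The relation $T_1=T_3$ forces $T_3=T_4$ and then identifies all the generators. So $L$ normally generates $G$.

In both cases $L$ contains a group of transvections $1+Kx$ with $x\omega_sx\in k^\times x$, where $s=1$ in the second case. Thus $x\omega_s$ is not nilpotent on any module on which $L$ acts nontrivially.

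Up to a Galois twist, a simple $R_k$-module is a simple $\Qk$-module or a factor $V_i$ from Lemma \ref{F4}. If its dimension is at least $2$, one of the groups $L$ acts nontrivially on it. This gives (ii).

The spans of the components of the non-commutation graph are nonzero and independent modulo scalars, by Schur's lemma. By Lemma \ref{perm}, $A$ fixes each component. Since $A$ is transitive on $\Omega$, this gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{key}, $N_s^\infty\subset\Gamma_s'\subset G$. Conversely, $N_s^\infty$ is normalized by $A$ and contains every perfect subgroup of $\Gamma_s$. We conclude by Lemma \ref{hyp}.
\end{proof}

From now on, $V$ is a simple module of dimension at least $2$ which is not in case 3 of Theorem \ref{T1}. By Lemma \ref{F4}, we can choose $s$ so that $\Gamma_s$ is irreducible on $V$. Let $\G_V$, $\lambda$ and $F$ be given by Theorem \ref{key}.

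\begin{lemma}\label{coweight}
The group $G(V)$ is the image of $(\G_V^{\rm sc})^F$. Each $T_t$ which is not scalar on $V$ acts projectively as $\mu_t(\zeta_t)$, for a cocharacter $\mu_t$ of the adjoint group of $\G_V$. After conjugation, $(\lambda,\mu_t)$ is as in Lemma \ref{table}. The element $\mu_t(\zeta_t)$ is fixed by $F$.
\end{lemma}
\begin{proof}
The first three assertions follow from Theorem \ref{key}, except when $W=F_4$ and some $T_t$, not conjugate to $T_s$, is not scalar. In that case $\Gamma_t$ is also irreducible. The groups $\Gamma_s'$ and $\Gamma_t'$ act as irreducible quasisimple groups which normalize each other. They cannot commute, so they coincide on $V$.

The element $T_t$ normalizes the image of $\G_V$ and fixes $\lambda$. So $T_t^2$ lies, up to a scalar, in a maximal torus of $\G_V$. Every root $\gamma$ is a difference of two weights of $V$. Hence $\gamma(T_t^2)=\zeta_t^{2n(\gamma)}$ with $n(\gamma)\in\{0,\pm1\}$. Since $\zeta_t^2$ has order at least $4$, the function $n$ is additive. It defines a coweight $\mu_t$ whose weight spaces on $V$ are the two eigenspaces of $T_t$.

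Finally, $\mu_t(\zeta_t)$ normalizes the image of $(\G_V^{\rm sc})^F$, which has trivial centralizer in the adjoint group. It is therefore fixed by $F$.
\end{proof}

\subsection{Spin representations}

Call $V$ a \emph{spin module} if $\G_V$ has type $B_l$ ($l\ge3$) or $D_l$ ($l\ge4$) and, for a suitable numbering, $\lambda=\varpi_l$ and every $\mu_s$ is conjugate to $\varpi_1^\vee$.

\begin{prop}\label{spin}
If $V$ is a spin module, then $W=H_4$, $\G_V$ has type $D_4$, $K=\F_q$ and $F$ is split. The two half-spin representations are the specializations of $8_r$ and $8_{rr}$.
\end{prop}

\begin{proof}
Let $U$ be the natural quadratic space, of dimension at least $7$. Each $T_s$ lifts uniquely to a rotation $r_s\in SO(U)$. This means that there are singular vectors $u_s,v_s$ with $\langle u_s,v_s\rangle=1$, on which $r_s$ has the eigenvalues $\zeta_s,\zeta_s^{-1}$, and that $r_s$ is trivial on the orthogonal of the plane $P_s$ which they span. By uniqueness, the $r_s$ satisfy the braid relations.

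By Lemma \ref{coweight}, the only invariant subspaces are $0$, $U$ and the radical of the bilinear form. So $U=\sum P_s$, there are at least four distinct planes, and no nonzero totally singular subspace is invariant. This excludes $H_3$ and $\tilde A_2$. It also shows that
\begin{equation}\label{nosing}
\text{the } u_s \text{ are not pairwise orthogonal, and neither are the } v_s.
\end{equation}
Note that $r_s$ and $r_t$ commute if and only if $P_s=P_t$ or $P_s\perp P_t$.

\textbf{Two adjacent generators.} Suppose that $P_s\cap P_t=0$. Put $D_s=\diag(\zeta_s-1,\zeta_s^{-1}-1)$ and
\[B=\begin{pmatrix}a_1&b_2\\b_1&a_2\end{pmatrix}=\begin{pmatrix}\langle v_s,u_t\rangle&\langle v_s,v_t\rangle\\ \langle u_s,u_t\rangle&\langle u_s,v_t\rangle\end{pmatrix},\quad B^\dagger=\begin{pmatrix}a_2&b_2\\b_1&a_1\end{pmatrix},\quad a=a_1a_2,\quad b=b_1b_2.\]
Let $\iota_s$ be the row $(u_s,v_s)$. With $Z=1+D_s+D_sBD_tB^\dagger$ and $Y=D_t\bigl(B^\dagger Z+(1+D_t)B^\dagger\bigr)$, we find
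\begin{gather*}
r_sr_t\iota_s=\iota_sZ+\iota_tD_tB^\dagger,\qquad r_tr_sr_t\iota_s=\iota_sZ+\iota_tY,\\
(r_sr_t)^2\iota_s=\iota_s\bigl((1+D_s)Z+D_sBY\bigr)+\iota_tY.
\end{gather*}
When $\zeta_s=\zeta_t=\zeta$, put $\delta=\zeta+\zeta^{-1}-2$ and $c=-1/\delta=\alpha/(1+\alpha)^2$. Then
\[Z_{11}=\zeta+\delta(\zeta a-b),\qquad Z_{21}=\delta(\zeta^{-1}-1)a_2b_1.\]
The second column is obtained by exchanging the indices $1,2$ and inverting $\zeta$.
\begin{itemize}
\item Label $3$. The element $r_sr_t$ maps $P_s$ to $P_t$, so $Z=0$. Hence $a=c$ and $b_1=b_2=0$. In particular the pairing between $P_s$ and $P_t$ is nondegenerate.
\item Label $4$. The element $r_tr_sr_t$ commutes with $r_s$, so $Y=0$ and $Z=\diag(\xi,\xi^{-1})$ for some $\xi$. If some $a_i\ne0$ then $\xi=-\zeta_t$, and if some $b_i\ne0$ then $\xi=-\zeta_t^{-1}$. Hence $B$ is diagonal or antidiagonal.
\item Label $5$. The braid relation holds if and only if $Y$ is diagonal and $(1+D_s)Z+D_sBY=0$. Assume that $b\ne0$. Then $Y_{21}=0$ reads $Z_{11}=-\zeta^{-1}-\delta(\zeta^{-1}-1)a$. The first column of the other condition gives $Y_{11}=-\zeta^{-1}\delta a_2$ and $Z_{11}=\zeta^{-2}(\zeta-1)\delta a$. Therefore
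\begin{equation}\label{five}
a=c^2,\qquad b=1-3c+c^2.
\end{equation}
Conversely, substitution shows that these values satisfy the conditions.
\end{itemize}

\textbf{Paths of length two.} Let $s,t,t'$ be a path with labels $3$ and with $P_s\perp P_{t'}$. We claim that $P_s\cap P_t=0$.

Suppose that $0\ne f\in P_s\cap P_t$. Then the pairing between $P_t$ and $P_{t'}$ is degenerate, so there is $0\ne f'\in P_t\cap P_{t'}$. The vectors $f,f'$ form an orthogonal basis of $P_t$, so $p\ne2$. Complete $f$ to an orthogonal basis $f,f''$ of $P_s$. Then $r_t$ fixes $f''$, and by the braid relation $r_s$ fixes $r_tr_sf''$. Hence
\[0=\langle r_tr_sf'',f''\rangle=\langle r_sf'',f''\rangle=\tfrac12(\zeta+\zeta^{-1})\langle f'',f''\rangle.\]
This gives $\zeta^4=1$, contrary to (H).

\textbf{Types $A$, $D$, $E$ and $\tilde A_n$, $n\ge3$.} Adjacent generators do not commute on $V$, since otherwise all the generators would be equal. So two nodes with the same plane have the same neighbours. Every edge $st$ lies in a path as in the claim. Otherwise all neighbours of $t$ would have the plane $P_s$, all neighbours of $s$ the plane $P_t$, and there would be only two planes.

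Thus $b_1=b_2=0$ and $a\ne0$ on every edge. If $P_s=P_{s'}$, then $u_s$ and $u_{s'}$ are proportional, both being orthogonal to $u_t$ for a common neighbour $t$. So the $u_s$ are pairwise orthogonal, contrary to \eqref{nosing}.

\textbf{Type $F_4$.} The four planes are distinct, so non-adjacent ones are orthogonal. Suppose that $0\ne f\in P_1\cap P_2$. Since $\dim U\ge7$, we have $P_2\cap P_3=0$. The matrix $B$ of the middle edge is then diagonal or antidiagonal. It is nonzero, because $P_1+P_2$ is not invariant. As $f\perp P_3$, the vector $f$ is singular. It spans an invariant line, which is impossible.

So $P_1\cap P_2=0$, and likewise $P_3\cap P_4=0$. The pairing of $P_1$ with $P_2$ is nondegenerate and $P_1\perp P_3$, so $P_2\cap P_3=0$. Now $u_1,u_2$, together with either $u_3,u_4$ or $v_3,v_4$, span an invariant totally singular subspace. This is a contradiction.

\textbf{Type $H_4$.} The claim applies to the path $2,3,4$, and as before we get $P_1\cap P_2=0$. By \eqref{nosing}, $b\ne0$ on the edge with label $5$, so \eqref{five} holds. The Gram matrix of the eight vectors $u_s,v_s$ is thus unique up to rescaling the vectors. Eliminating $P_4$ and $P_3$, its determinant is
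\[\det\bigl(1-2c-(1-c)B^\dagger B\bigr)=(1-2c)^2-2(1-2c)(1-c)(a+b)+(1-c)^2(a-b)^2=c^4.\]
Hence $\dim U=8$.

For an indeterminate parameter $\mathbf u$, the same formulas define a nondegenerate quadratic space over $\Z[\mathbf u^{\pm1},(1+\mathbf u)^{-1}]$. In its Clifford algebra, the elements $T_s=(1+\mathbf u)u_sv_s-1$ satisfy the Hecke relations. So our two half-spin modules are specializations of two generic modules, which must be simple and non-isomorphic. These are $8_r$ and $8_{rr}$, the only two of degree $8$.

Their characters take values in $\Z[\mathbf u^{\pm1}]$, and the substitution $\mathbf u\mapsto\mathbf u^{-1}$ changes $\chi(g)$ into $\chi(g^{-1})$ \cite[Ch.~9]{GP}. They are self-dual on $\A$, so their values on $\A$ lie in $\Z[\mathbf u+\mathbf u^{-1}]$. The field of traces of $G(V)$ is therefore contained in $\F_q$. It follows that $K=\F_q$ and that $F$ fixes both half-spin weights.
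\end{proof}

\subsection{Surjectivity of $\Phi$}

\begin{proof}[Proof of Theorem \ref{T1}]
We go through the list of Lemma \ref{table}, using Lemma \ref{coweight}. Spin modules are classical by Proposition \ref{spin}.

Suppose that $V$ is the natural module of a group of type $A_l$, $C_l$ or $D_l$ ($l\geq 4$), or its dual. Then $V$ is classical, unless the type is $D_4$ and $F$ moves $\lambda$. In that case $F$ fixes at most one end node of the diagram. It fixes the node of each $\mu_s$, because it stabilizes the centralizer of $\mu_s(\zeta_s)$. So all the $\mu_s$ have the same node, and $V$ is a spin module. Then $F$ is split by Proposition \ref{spin}, a contradiction.

There remains $V=\Lambda^jU$ in type $A_l$, with $2\le j\le l-1$ and every $\mu_s$ conjugate to $\varpi_1^\vee$ or $\varpi_l^\vee$. Each $T_s$ lifts to a unique pseudo-reflection $r_s$ of $U$, of determinant $\zeta_s^{\pm1}$. By uniqueness these satisfy the braid relations. Letting $T_s$ act by $-r_s$ or $\alpha_sr_s$, according to the sign, makes $U$ a reflection module. The image of $\A$ in $GL(U\oplus V)$ is perfect by Lemma \ref{hyp}. So $U$ is classical and $V\simeq\Lambda^jU$ as $\A$-modules.
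\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that two classical modules $V$ and $V'$ give maps from $\A$ to simple groups with the same kernel. The groups in the definition of a classical module, with $|K|\ge4$, have pairwise non-isomorphic simple quotients. So the two projective representations of $\A$ differ by a product of inner, diagonal, field and graph automorphisms \cite[2.5.1]{GLS}. The same is true for the projective representations of $A$, because the simple group has trivial centralizer.

The image of $\A$ in $GL(V\oplus V')$ is perfect. Hence $V$ and $V'$ are equivalent, unless the graph automorphism is the exceptional one of $Sp_4$ in characteristic $2$, or moves $\lambda$ in type $D_4$.

In the first case, a non-scalar $T_s$ would act on $V'$ with the three eigenvalues given by the weights $1,0,0,-1$. This is impossible. In the second case, every $\mu_s$ has two weights on two of the three $8$-dimensional representations. So it belongs to the third end node, and $V$ is a spin module. By Proposition \ref{spin}, $\{V,V'\}=\{8_r,8_{rr}\}$, and the image of $\A$ in $GL(V\oplus V')$ is $\Spin_8^+(q)$.

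Conversely, these two modules always have the same projective kernel, as they are the half-spin modules of one quadratic space. Lemma \ref{goursat} concludes the proof.
\end{proof}

\subsection{Invariant forms and explicit cases}

\begin{lemma}\label{forms}
Let $V$ be a classical module of dimension $d\ge4$ which is self-dual for $\A$.
\begin{enumerate}
\item If $G(V)=\Omega_d^\pm(K)$, the sign is $-$ if and only if $\alpha_s\notin K$ and $d\equiv2\pmod4$.
\item If $p=2$ and the commutation graph on $S$ is connected, then $G(V)$ is orthogonal.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{1.} The eigenspaces of $T_s$ are complementary maximal totally singular subspaces. The map $F$ fixes them if $\alpha_s\in K$, and exchanges them otherwise. They belong to the same family exactly when $d/2$ is even.

\textbf{2.} The adjoint of the idempotent $e_s$ of $\omega_s$ is $1-e_s$. So $\varphi_s(v)=\langle v,e_sv\rangle$ is a quadratic form which polarizes to the invariant bilinear form. If $s$ and $t$ commute, the isometry $\omega_t$ preserves $\varphi_s$ and $\varphi_t$. Their difference is then the square of an $\omega_t$-invariant linear form. It vanishes, because $1$ is not an eigenvalue of $\omega_t$. So all the $\varphi_s$ are equal, and every $T_s$ is a similitude of this form.
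\end{proof}

\begin{proof}[Proof of Corollary \ref{CA}]
We use the cellular structure of $\Hk$ \cite[Ch.~3]{Mat}. The module $D^\lambda$ is defined over $\F_p(\alpha)$, and is self-dual for the anti-automorphism fixing each $T_s$. So its dual as an $\A$-module is $D^{\lambda^M}$. Two simple modules of dimension at least $2$ which agree on $\A$ differ by a character of $A$. This character is trivial, as the eigenvalues of $T_s$ show. Thus $D^\lambda$ is self-dual for $\A$ exactly when $\lambda=\lambda^M$.

If $\alpha\notin\F_q$, let $\Psi$ be the automorphism of $\F_p(\alpha)$ inverting $\alpha$. The $\Psi$-semilinear automorphism $T_s\mapsto T_s^{-1}$ preserves the cell ideals, so it fixes every $D^\lambda$. Hence the $\Psi$-twist of $D^\lambda$ is its dual as an $\A$-module. By Theorem \ref{T1}, $D^\lambda$ is classical with $K\supset\F_q$, and these facts leave only the stated groups.
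\end{proof}

\begin{proof}[Proof of Corollary \ref{CH}]
Reflection modules have dimension at most $4$, so the module is classical. The group $H_4$ has a single character of degree $48$, which is thus rational and fixed by the sign twist. As for $8_r$, the traces on $\A$ lie in $\F_q$. The generic invariant form is symmetric \cite[\S8.5]{E2}, so the specialization carries a nonzero invariant quadratic form. Lemma \ref{forms} gives the sign.
\end{proof}

\section{The radical}\label{radical}

We now prove Theorem \ref{T4}. By Theorem \ref{T3}, it is enough to show that $\m$ is sufficiently large.

We have $\omega^*=\omega^{-1}=\tau-\omega$ for $\omega\in\Omega$. Hence $*$ preserves $R$, and $y+y^*\in k$ for all $y\in\m_k$. Each $T_s^*T_s$ is a scalar, so $G\subset\mathrm U(R)$. The simple $R_k$-modules are simple $\Hk$-modules through the elements $\omega_s$. Fix a large one, $V$.

\textbf{First step: idempotents.} By Section \ref{simple}, $\G_V$ acts on $V$ as $SL(V)$, $Sp(V)$ or $SO(V)$. Since $V$ is large, Lemma \ref{table} shows that any simple module on which $\G_V$ acts nontrivially is isomorphic to $V$ or $V^*$ as a $\G_V$-module. It is then also isomorphic to $V$ or $V^*$ as an $R_k$-module, because $e$ is the projection onto the higher weight space of $\mu_\omega$.

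Let $\mathbf H\subset R_k^\times$ be the connected $\F$-group generated by the tori $k[\omega]^\times$. It normalizes $\m_k$, and $u^*u=1$ on $\mathbf H'$. Its image in $\G$ contains $\G^+$. Comparing orders of Sylow $p$-subgroups, this image contains a maximal unipotent $\F$-subgroup of $\G$. It also contains an opposite one, and hence $\G'$. Choose a torus $\mathbf T\subset\mathbf H'$ mapping onto a maximal torus of $\G_V$.

The weights of $\mathbf T$ acting on $R_k$ by left multiplication are among $\chi_0=0$ and $\chi_{\pm i}=\pm\chi_i$, $1\le i\le r$. Here $r=\dim V$ in the linear case and $r=\dim V/2$ otherwise, so $r\ge5$. Let $\eps_i$ be the corresponding idempotents. They satisfy $\eps_i^*=\eps_{-i}$, and they are primitive for $i\ne0$. Put
\[R_{ij}=\eps_iR_k\eps_j,\qquad M_{ij}=\eps_i\m_k\eps_j.\]
For $i\neq j$, the weight space of $\chi_i-\chi_j$ for conjugation is $R_{ij}+R_{-j,-i}$. So if $|i|\ne|j|$, the corresponding weight space of $\m_k$ is $\{a-a^*:a\in M_{ij}\}$. Taking brackets of weight vectors gives
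\begin{equation}\label{mult}
M_{li}M_{ij}\subset M_{lj}\qquad(l\ne0,\ i\ne j,\ |l|\notin\{|i|,|j|\}).
\end{equation}

The image of $\m_k$ in $\End(V)$ contains all the root vectors $X_\gamma$ of $\G_V$. Indeed it is $\G_V$-stable, and we may conjugate $e$ so that it is diagonal. If $\langle\gamma,\mu\rangle=1$, conjugating $e$ by $1+X_\gamma$ gives $e-X_\gamma$, and every root is conjugate to such a $\gamma$.

Thus, for distinct $l,l'$ of the same sign, $M_{ll'}$ contains an element $w_{ll'}$ with $w_{ll'}\eps_{l'}R_k=\eps_lR_k$. By \eqref{mult} and a comparison of dimensions,
\begin{equation}\label{shift}
M_{lj}=w_{ll'}M_{l'j}\qquad(|j|\notin\{|l|,|l'|\}).
\end{equation}

\textbf{Second step: an ideal.} Let $B$ be the non-unital algebra generated by the $\eps_i$ ($i\ne0$) and the $M_{ij}$ ($i\ne j$). We claim that $B$ is the ideal $I_V$ generated by the $\eps_i$, $i\ne0$.

The vectors of nonzero weight in $\m_k$ lie in $B$. Brackets with vectors of weight zero kill the $\eps_i$ and preserve each $M_{ij}$. So $[\m_k,B]\subset B$. Let $e$ be the idempotent of some $\omega\in\Omega$. As $p$ is odd, $B$ contains $B_+=eB(1-e)$ and $B_-=(1-e)Be$. Then
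\[B_e=B_++B_-+B_+B_-+B_-B_+\]
is an ideal of $B$, stable under left and right multiplication by $e$.

The image of $B$ in $\bar R_k$ is $\End(V)$ or $\End(V)\times\End(V^*)$, and $e$ is scalar on neither factor. So $B/B_e$ is nilpotent, and $B_e$ contains the $\eps_i$, $i\ne0$. Every generator of $B$ is a left or right multiple of one of these by an element of $B$. Hence $B_e=B$. Since the idempotents $e$ generate $R_k$, the claim follows.

\textbf{Third step: $M_{ij}=R_{ij}$ for $|i|\ne|j|$.} Let $b_\nu\in M_{j_{\nu-1}j_\nu}$, with $j_{\nu-1}\ne j_\nu$. We show by induction on $n$ that
\[M_{lj_0}b_1\cdots b_n\subset M_{lj_n}\qquad(l\ne0,\ |l|\notin\{|j_0|,|j_n|\}).\]
Since $r\ge5$, formula \eqref{shift} lets us replace $l$ by an index which also satisfies $|l|\ne|j_{n-1}|$. The induction hypothesis and \eqref{mult} then apply.

By the second step, we obtain $M_{ll'}R_{l'j}\subset M_{lj}$ for nonzero $l,l'$ with $|l|\notin\{|l'|,|j|\}$. As $w_{ll'}R_{l'j}=R_{lj}$, this gives $M_{lj}=R_{lj}$. The case $i=0$ follows by applying $*$.

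\textbf{Fourth step: brackets.} Let $\mathfrak c=\{c\in R_k:c-c^*\in\m_k\}$. By the third step, it contains $R_{ij}$ for $|i|\ne|j|$. For such $i,j$, and for $a\in R_{ij}$ and $b\in R_{j,\pm i}$, we have
\[[a-a^*,b-b^*]=[a,b]-[a,b]^*.\]
So $[a,b]\in\mathfrak c$. In particular $\mathfrak c$ contains $R_{i,-i}$ for $i\neq0$, and hence every $R_{ij}$ with $i\ne j$.

The spaces $R_{ij}$ with $|i|\ne|j|$ generate the algebra $I_V$. By the identity $[ab,c]=[a,bc]+[b,ca]$, the space $[I_V,R_k]$ is spanned by brackets $[a,b]$ with $a$ in such an $R_{ij}$ and $b$ in some $R_{i'j'}$. Either $b\in R_{ji}$, or the bracket has no component in any $R_{ll}$. Hence $[I_V,R_k]\subset\mathfrak c$.

\begin{proof}[Proof of Theorem \ref{T4}]
The ideal $I_k$ is the sum of the $I_V$, so $[I,R]\subset\mathfrak c$. Let $u\in\mathrm U(R)\cap(1+I)$ and $y\in\m$. The element
\[c=uyu^{-1}-y=[u-1,yu^{-1}]\]
lies in $[I,R]$ and satisfies $c^*=-c$. So $2c\in\m$, and $u\in N$. Theorem \ref{T3} now gives $\bigl(\mathrm U(R)\cap(1+I)\bigr)^\infty\subset N^\infty=G$. If all simple $\Qk$-modules are large, so are their Galois twists, and $I=R$.
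\end{proof}

\end{document}
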